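\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\aml}{\hat\alpha_{\rm ML}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp limits for data-driven tuning of distributed nonparametric methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the data-driven tuning of a Gaussian prior in the distributed signal-in-white-noise model with $m$ machines and total sample size $n$. Szab\'o and van Zanten showed that distributed maximum marginal likelihood cannot recover all $\beta$-regular signals faster than $(n/\sqrt m)^{-\beta/(1+2\beta)}$, and expected the obstruction to be fundamental. We show that the exact rate of this method is $(n/m)^{-\beta/(1+2\beta)}$, the rate of a single machine. We then determine, up to constants, the risks attainable by any rule based on local marginal likelihoods. Such a rule can be adaptive if and only if $\log m=o(\log n)$, and a polished tail assumption does not change this. For arbitrary messages and $m=n^p$, $0<p<1$, adaptive tuning in one round with $b$ bits per machine is possible if and only if $b/\sqrt m\to\infty$. With a shared random seed the threshold drops to the order $\log n\log\log n$, and with interaction as well to the order $\log n$.
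\end{abstract}

\section{Introduction}

In a distributed Bayesian method, several machines each compute a posterior from their own part of the data, and a central machine merges the results. When the regularity of the unknown signal is given, suitable methods of this kind perform as well as the posterior based on all data (\cite{SZ19}, \cite{HHS22}). In practice the regularity is unknown. The machines then have to agree on a tuning parameter before they compute their posteriors, and they have to do so without pooling their data.

A standard proposal is to maximize the sum of the local log-marginal likelihoods (\cite{DN15}). \cite{SZ19} analysed it in a signal-in-white-noise model with $m$ machines and total sample size $n$. They constructed $\beta$-regular signals for which the error is at least of the order $(n/\sqrt m)^{-\beta/(1+2\beta)}$ and credible sets have vanishing coverage (Theorem 4.2 in the arXiv version). They expected the difficulty to extend beyond this particular rule, and suggested that adaptation would in general require a condition on the signal such as self-similarity or a polished tail.

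Much of the subsequent work concerns the number of bits needed to transmit an adaptive estimator, see \cite{SZ20,SZ22} and \cite{CW22}. \cite{SHV23} obtain adaptation when the data are split spatially. The work closest to ours is \cite{Kal25}. There the machines first send the squared norms of blocks of their observations, from which a truncation level is chosen. This gives optimal rates over Besov balls with regularity in an interval $(s_{\min},s_{\max})$, provided $m\le n^{1/(1+2s_{\max})}$. Tuning is also related to distributed signal detection. For that problem \cite{SVZ23}, following \cite{ACT20}, found the minimax rates under bit constraints, and the adaptive rates up to a $\log\log n$ factor. We use ideas from these papers and indicate where we do so.

In this paper we determine the limits of distributed tuning at three levels of generality. For the rule of \cite{DN15} we find the exact worst-case rate. It is $(n/m)^{-\beta/(1+2\beta)}$, so in the worst case $m$ machines do no better than one. Self-similarity restores optimal rates and coverage precisely when the local sample size grows at least like a power of $n$. A polished tail does not restore them, however slowly $m$ grows.

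Next we allow any function of the local marginal likelihoods. We describe the attainable risks up to constants, for all $n$ and $m$ and all regularities simultaneously. When $m$ grows like a power of $n$, no such rule is adaptive. In this sense the obstruction is indeed fundamental.

Finally we drop all assumptions on the form of the messages and only count bits. The negative result of \cite{SZ19} then has a counterpart for arbitrary one-round rules with private randomization, and we find the exact budget at which it disappears. The picture changes if the machines share a random seed. A polylogarithmic budget then suffices for adaptation, with no additional condition on the signal.

Section \ref{sec:model} recalls the model and fixes terminology. Sections \ref{sec:ml}, \ref{sec:lik} and \ref{sec:bits} treat the three classes of rules in turn, and Section \ref{sec:summary} gives an overview. All proofs are in Appendices \ref{app:ml}--\ref{app:bits}.

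\section{Distributed signal-in-white-noise model}\label{sec:model}

Let $n\ge2$ and $1\le m\le n$. Machine $j\in\{1,\dots,m\}$ observes the sequence $\bY^j$ given by
\[
Y^j_i=\theta_{0,i}+\sqrt{m/n}\,Z^j_i,\qquad i=1,2,\ldots,
\]
with independent standard normal $Z^j_i$. We have normalized the noise level to one, and we write $k=n/m$ for the local sample size. Regularity is measured by the hyper rectangles
\[
H^\beta(M)=\Big\{\theta\in\ell^2:\ \sup_i i^{1+2\beta}\theta_i^2\le M^2\Big\},
\]
over which the minimax rate is $\eps_\beta=n^{-\beta/(1+2\beta)}$.

Given $\alpha>0$, each machine uses the prior $\bigotimes_i \mathcal N(0,i^{-1-2\alpha})$ and raises its likelihood to the power $m$. The central machine takes the Wasserstein barycenter of the local posteriors. As computed in \cite{SZ19}, the result is
\begin{equation}\label{eq:post}
\mathbf\Pi(\cdot\given\alpha,\bY)=\bigotimes_i \mathcal N\Big(s_i(\alpha)\bar Y_i,\frac{s_i(\alpha)}n\Big),\qquad s_i(\alpha)=\frac n{n+i^{1+2\alpha}},
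\end{equation}
where $\bar Y_i=m^{-1}\sum_jY^j_i$. Multiplying the prior variances by $m$ and averaging ordinary local posterior draws gives the same measure, so our results cover that method too. The number of coefficients that \eqref{eq:post} effectively estimates is
\[
N(\alpha)=n^{1/(1+2\alpha)}.
\]

A \emph{tuning rule} is a statistic $\ha$ that is substituted for $\alpha$ in \eqref{eq:post}. We restrict the information from which $\ha$ is computed. The subsequent aggregation of the local posteriors is not restricted. We write $\mathbf\Pi(\cdot\given\bY)$ for the resulting measure and $\hat\theta$ for its mean. For fixed $\gamma\in(0,1)$, let $r_\gamma$ be the radius of the ball around $\hat\theta$ that has mass $1-\gamma$, and let $\hat C(L)$ be the ball around $\hat\theta$ with radius $Lr_\gamma$.

Limits are taken as $n\to\infty$, and $m$ may depend on $n$. A rule \emph{contracts at rate $\delta_n$} on a set $\Theta$ if for all $M_n\to\infty$,
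\[
\sup_{\theta_0\in\Theta}\EE_{\theta_0}\mathbf\Pi(\theta:\|\theta-\theta_0\|_2>M_n\delta_n\given\bY)\to0 .
\]
It is \emph{adaptive} if for every $M$ it contracts at rate $\eps_\beta$ on $H^\beta(M)$, uniformly for $\beta$ in compact subsets of $(0,\infty)$. It \emph{has coverage} on $\Theta$ if
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{\theta_0\in\Theta}\PP_{\theta_0}(\theta_0\notin\hat C(L))=0.
\]
It \emph{fails at distance $\delta_n$} for $\theta_0$ if, for some $c>0$ and all $L>0$,
\[
\EE_{\theta_0}\mathbf\Pi(\theta:\|\theta-\theta_0\|_2\le c\delta_n\given\bY)\to0\quad\text{and}\quad\PP_{\theta_0}(\theta_0\in\hat C(L))\to0 .
\]
Here $\theta_0$ may depend on $n$, as it does in the counterexample of \cite{SZ19}.

We also use two classes that go back to \cite{SVZ15}. The \emph{self-similar} class $H^\beta_{\rm ss}(M,c_0)$ consists of the $\theta\in H^\beta(M)$ with $\sum_{i\ge J}\theta_i^2\ge c_0J^{-2\beta}$ for all real $J\ge1$. The \emph{polished tail} class $\Theta_{\rm pt}(L_0,J_0,\rho)$ consists of the $\theta$ with
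\[
\sum_{i\ge J}\theta_i^2\le L_0\sum_{J\le i\le\rho J}\theta_i^2\qquad\text{for all integers }J\ge J_0.
\]

\section{Results for distributed maximum marginal likelihood}\label{sec:ml}

The log-marginal likelihood of machine $j$, relative to pure noise, is
\begin{equation}\label{eq:ml}
\ell_j(\alpha)=\frac12\sum_i\Big(\frac{k^2(Y^j_i)^2}{k+i^{1+2\alpha}}-\log\Big(1+\frac k{i^{1+2\alpha}}\Big)\Big).
\end{equation}
Let $\aml$ maximize $\sum_j\ell_j$ over $[0,\log n]$. Substituting it in \eqref{eq:post} gives method VII of \cite{SZ19}. Our first theorem replaces $\sqrt m$ by $m$ in their lower bound, removes their requirement that $M$ be small, and shows that the new bound is sharp.

\begin{theorem}[exact rate]\label{thm:exact}
Let $\beta,M>0$ and $n/m\to\infty$.
\begin{itemize}
\item[(i)] The rule $\aml$ contracts at rate $(n/m)^{-\beta/(1+2\beta)}$ on $H^\beta(M)$.
\item[(ii)] Let also $m\to\infty$, and let $\theta_{0,i}^2=M^2i^{-1-2\beta}1\{i\ge Ak^{1/(1+2\beta)}\}$ for a large enough constant $A$. Then $\PP_{\theta_0}(N(\aml)\le8)\to1$, and $\aml$ fails at distance $(n/m)^{-\beta/(1+2\beta)}$ for $\theta_0$.
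\end{itemize}
\end{theorem}

\begin{proof}
Deferred to Section \ref{pf:exact}.
\end{proof}

For the signal in (ii) the method thus estimates only a bounded number of coefficients. For $m=1$, part (i) is the rate of ordinary empirical Bayes, compare \cite{KSVZ16} and \cite{RS17}.

We now consider the two remedies suggested by \cite{SZ19}. They behave differently.

\begin{theorem}[self-similar and polished tail signals]\label{thm:ss}
Let $\beta,M>0$ and $k=n/m\to\infty$.
\begin{itemize}
\item[(i)] If $\log n=O(\log k)$, then on every class $H^\beta_{\rm ss}(M,c_0)$ the rule $\aml$ contracts at rate $\eps_\beta$ and has coverage.
\item[(ii)] If $\log n/\log k\to\infty$, then for a small enough constant $a>0$ it fails at distance $2^{\beta\log n/\log k}\eps_\beta$ for the self-similar signal $\theta_{0,i}^2=ai^{-1-2\beta}$.
\item[(iii)] If $m\to\infty$, then it fails at distance $(m\wedge k)^\kappa\eps_\beta$ for some $\theta_0\in H^\beta(M)\cap\Theta_{\rm pt}(1+2/\beta,1,2)$, where $\kappa>0$ depends only on $\beta$.
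\end{itemize}
\end{theorem}

\begin{proof}
Deferred to Section \ref{pf:ss}.
\end{proof}

The explanation is that $\aml$ is fitted to the coefficients visible at sample size $k$ and then used at sample size $n$. Self-similarity justifies this extrapolation as long as $\log k$ and $\log n$ are comparable. A polished tail signal may change its rate of decay between the two scales.

\section{Results for likelihood-based procedures}\label{sec:lik}

Perhaps the local marginal likelihoods contain enough information, and maximizing their sum is just a poor way to extract it. To examine this, we call a rule \emph{likelihood-based} if it is a function of the absolute values $(|Y^j_i|)_{i,j}$ and of independent randomization. By \eqref{eq:ml}, this includes every rule that queries the functions $\ell_j$ or their derivatives, any number of times and in any order. The queries may even concern other priors with independent symmetric coordinates. Conversely, $\ell_j$ determines $|Y^j_1|,|Y^j_2|,\ldots$ one after the other, by letting $\alpha\to\infty$.

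We measure performance by the posterior risk
\[
R(\ha,\theta_0)=\EE_{\theta_0}\int\|\theta-\theta_0\|_2^2\,\mathbf\Pi(d\theta\given\bY).
\]
For $D\ge1$, let $J_\beta(D)$ be the solution $x>0$ of $x^{1+4\beta}\log(e+x/D)=n^2/m$, and set
\[
\mathcal R_\beta(D)=\frac Dn+n^{-\frac{2\beta}{1+2\beta}}+\big(D\vee J_\beta(D)\big)^{-2\beta}.
\]
The next theorem shows that the functions $\beta\mapsto\mathcal R_\beta(D)$ describe exactly what is attainable.

\begin{theorem}[attainable risks]\label{thm:front}
For all $\beta,M>0$ there are constants $c,C>0$ such that the following holds for all $n\ge2$ and $1\le m\le n$.
\begin{itemize}
\item[(i)] Let $\ha$ be likelihood-based with $D=4nR(\ha,0)<\infty$. Then $D\ge1$ and
\[
\sup_{\theta_0\in H^\beta(M)}R(\ha,\theta_0)\ge c\,\mathcal R_\beta(D).
\]
\item[(ii)] For every $D\ge1$ there is a likelihood-based rule, not depending on $\beta$ or $M$, with
\[
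\sup_{\theta_0\in H^\beta(M)}R(\ha,\theta_0)\le C\,\mathcal R_\beta(D).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Deferred to Section \ref{pf:front}.
\end{proof}

One can think of $D$ as the number of coefficients that the rule estimates when it sees no signal. The choice $D=1$ gives the contraction rate
\begin{equation}\label{eq:D1}
n^{-\frac\beta{1+2\beta}}+\Big(\frac{m\log n}{n^2}\Big)^{\frac\beta{1+4\beta}}.
\end{equation}
For $m\to\infty$ this is faster than $(n/\sqrt m)^{-\beta/(1+2\beta)}$, so the latter rate is not a barrier for likelihood-based rules. The choice $D=m$ gives the optimal rate whenever $m\le N(\beta)$, which corresponds to the range obtained by \cite{Kal25} for truncation priors. By part (i), once $N(\beta)=o(m)$, optimal risk at regularity $\beta$ forces $D\gtrsim N(\beta)$. It then rules out optimal risk at every higher regularity.

\begin{theorem}[number of machines]\label{thm:m}
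An adaptive likelihood-based rule exists if and only if $\log m=o(\log n)$. The condition remains necessary if, in the definition of adaptivity, $H^\beta(M)$ is replaced by $H^\beta(M)\cap\Theta_{\rm pt}(2,1,2)$.
\end{theorem}

\begin{proof}
Deferred to Section \ref{pf:m}.
\end{proof}

\section{Results for procedures with arbitrary messages}\label{sec:bits}

We now let each machine send $b$ arbitrary bits for the purpose of tuning.

\subsection{One round without a shared seed}

In a \emph{one-round rule}, machine $j$ computes a message $T_j\in\{0,1\}^b$ from $\bY^j$ and its own randomization, and $\ha$ is a possibly randomized function of $T_1,\dots,T_m$. Put
\[
J_*=\max\Big\{(n^2/m)^{\frac1{1+4\beta}},\ (nb)^{\frac2{3+4\beta}}\Big\}.
\]
This is the dimension $d$ at which $d^{-2\beta}$ equals $n^{-1}\min(\sqrt{md},d^{3/2}/b)$. For $b\le d$ the latter quantity is the squared detection threshold of \cite{SVZ23}.

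\begin{theorem}[rates for one-round rules]\label{thm:one}
Let $\beta,M>0$.
\begin{itemize}
\item[(i)] Suppose that $b^2=o(N(\beta))$ and $N(\beta)=o(m)$, or equivalently $J_*=o(N(\beta))$. Then every one-round rule with $\PP_0(N(\ha)>J_*)\to0$ fails at distance $J_*^{-\beta}$ for some $\theta_0\in H^\beta(M)$. The statement also holds, with $b=0$, for messages of unlimited length that are unchanged when $\bY^j$ is replaced by $-\bY^j$.
\item[(ii)] If $m\ge4$ and $b\ge(\log n)^3$, there is a one-round rule, not depending on $\beta$ or $M$, that satisfies $\PP_0(N(\ha)>J_*)\to0$ and contracts at rate $\eps_\beta+J_*^{-\beta}\log n$ on $H^\beta(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
Deferred to Section \ref{pf:one}.
\end{proof}

Some condition is needed in (i) to exclude the constant rule $\ha=\beta$. The one we impose is mild. Since $J_*\ge N(2\beta)$, it holds as soon as the rule contracts at rate $\eps_{\beta'}$ at the zero signal for some $\beta'>2\beta$ (see Lemma \ref{lem:red}). The last sentence of (i) covers local marginal likelihoods for arbitrary centered Gaussian priors.

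\subsection{The communication needed for adaptation}

A one-round rule \emph{with a shared seed} may in addition use a random variable that is known to all machines and independent of the data. In an \emph{interactive rule} the machines have a shared seed and take turns writing bits on a public board, at most $b$ each. The board and the seed determine whose turn it is and when to stop, and $\ha$ is computed from them.

\begin{theorem}[thresholds for adaptation]\label{thm:bits}
Suppose that $n^\delta\le m\le n$ for some $\delta>0$.
\begin{itemize}
\item[(i)] An adaptive one-round rule without a shared seed exists if and only if $b^2/(m\wedge n^{1-a})\to\infty$ for every $a\in(0,1)$. For $m\le n^{1-\delta}$ this is the condition $b/\sqrt m\to\infty$.
\item[(ii)] An adaptive one-round rule with a shared seed exists with $b=O(\log n\log\log n)$. None exists with $b=o(\log n\log\log n)$.
\item[(iii)] An adaptive interactive rule exists with $b=O(\log n)$. None exists with $b=o(\log n)$.
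\end{itemize}
In each case the adaptive rule can be chosen to have coverage on every class $H^\beta(M)\cap\Theta_{\rm pt}(L_0,J_0,\rho)$.
\end{theorem}

\begin{proof}
Deferred to Sections \ref{pf:bitslow} and \ref{pf:bitsup}.
\end{proof}

The seed helps because it lets all machines report on the same few random directions. The central machine can then average the reports before squaring them. In a marginal likelihood the data are squared locally, and the signs are lost.

\subsection{Summary of results}\label{sec:summary}

Table \ref{tab} collects the conditions for adaptation. The expectation that distributed tuning requires extra assumptions on the signal is correct for likelihood-based rules and for short one-round messages without a seed. It is false when a seed is shared. The rates in Theorem \ref{thm:one} still differ by a logarithmic factor, and we have not addressed regression or density models.

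\begin{table}[ht]
\begin{center}
\begin{tabular}{|llc|}
\hline
Tuning rule & Condition for adaptation & Theorem\\
\hline\hline
maximum marginal likelihood & $m=O(1)$ & \ref{thm:exact}\\
likelihood-based & $\log m=o(\log n)$ & \ref{thm:m}\\
one round & $b/\sqrt m\to\infty$ & \ref{thm:bits}\\
one round, shared seed & $b$ of order $\log n\log\log n$ & \ref{thm:bits}\\
interactive & $b$ of order $\log n$ & \ref{thm:bits}\\
\hline
\end{tabular}
\caption{Conditions for adaptive tuning. The first row assumes $n/m\to\infty$, and the last three assume $n^\delta\le m\le n^{1-\delta}$.}\label{tab}
\end{center}
\end{table}

\appendix

\section{Proofs for Section \ref{sec:ml}}\label{app:ml}

Throughout the proofs $h=\sqrt k\,\theta_0$ and $X^j=\sqrt k\,\bY^j=h+Z^j$. Constants may depend on $\beta$, $M$ and the other parameters of the signal class. Constants and $O_P$-statements are uniform over the class and over $\beta$ in compact subsets of $(0,\infty)$.

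\subsection{Two preliminary lemmas}

The squared bias and the spread of \eqref{eq:post} are
\[
B(\alpha)=\sum(1-s_i(\alpha))^2\theta_{0,i}^2,\qquad S(\alpha)=\frac1n\sum s_i(\alpha).
\]
Both are continuous, $B$ is nondecreasing and $S$ is decreasing. We have $s_i(\alpha)=1/(1+(i/N(\alpha))^{1+2\alpha})$, so comparison with an integral gives
\begin{equation}\label{eq:S}
\tfrac14N(\alpha)\le nS(\alpha)\le\big(1+\tfrac1{2\alpha}\big)N(\alpha).
\end{equation}
For $\alpha\ge\beta$ we have $1-s_i(\alpha)\le1\wedge(i/N(\alpha))^{1+2\beta}$. Together with monotonicity in $\alpha$, this gives, for $\theta_0\in H^\beta(M)$,
\begin{equation}\label{eq:B}
\tfrac14\sum_{i\ge N(\alpha)}\theta_{0,i}^2\le B(\alpha)\le\sum(1-s_i(\alpha))\theta_{0,i}^2\le\big(1+\tfrac1{2\beta}\big)M^2N(\alpha\vee\beta)^{-2\beta}.
\end{equation}

\begin{lemma}\label{lem:red}
The following hold for every tuning rule.
\begin{itemize}
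\item[(i)] $R(\ha,\theta_0)\asymp\EE_{\theta_0}(B(\ha)+S(\ha))$, with universal constants.
\item[(ii)] If $B(\ha)+S(\ha)=O_P(\delta_n^2)$, the rule contracts at rate $\delta_n$. If $B(\ha)=O_P(S(\ha))$, it has coverage. If it contracts at rate $\delta_n$, then $N(\ha)=O_P(n\delta_n^2)$.
\item[(iii)] Let $1\le J=o(N(\beta))$ and $\sum_{i\ge J}\theta_{0,i}^2\gtrsim J^{-2\beta}$. If $\PP_{\theta_0}(N(\ha)\le J)\to1$, the rule fails at distance $J^{-\beta}$ for $\theta_0$. If it contracts at rate $\eps_\beta$ at $\theta_0$, then $\PP_{\theta_0}(N(\ha)\le J)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde Z_i=\sqrt n(\bar Y_i-\theta_{0,i})$ and $\Gamma=\sup_{J\ge0}\sum_{i\le J}(\tilde Z_i^2-2)$. Since $\EE e^{(\tilde Z_i^2-2)/4}<1$, the maximal inequality for supermartingales gives $\PP(\Gamma>x)\le e^{-x/4}$. The $s_i$ decrease in $i$, so summation by parts gives $\sum s_i^2\tilde Z_i^2\le\sum s_i\tilde Z_i^2\le2nS(\alpha)+\Gamma$ for all $\alpha$ simultaneously. As $nS\ge1/4$,
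\begin{equation}\label{eq:err}
\big|\,\|\hat\theta-\theta_0\|_2-B(\ha)^{1/2}\big|^2\le(2+4\Gamma)S(\ha).
\end{equation}
Now $R=\EE\|\hat\theta-\theta_0\|_2^2+\EE S(\ha)$. The left side of \eqref{eq:err} is also at most $2S(\ha)+\Gamma/n$, and $\EE\Gamma/n\le16\,\EE S(\ha)$. This proves (i).

Under the posterior, $\|\theta-\hat\theta\|_2^2/S(\ha)$ has the law of $\sum a_i\zeta_i^2$, with $\zeta_i$ independent standard normal, $a_i\geq 0$ and $\sum a_i=1$. We have
\[
\PP\Big(\sum a_i\zeta_i^2\le x\Big)\le e\prod(1+2a_i/x)^{-1/2}\le e(1+2/x)^{-1/2}\le2\sqrt x.
\]
By Anderson's inequality, every ball of radius $r$ therefore has posterior mass at most $2rS(\ha)^{-1/2}$. With \eqref{eq:S} this gives the last claim of (ii). With Markov's inequality it gives $(1-\gamma)^2S(\ha)/4\le r_\gamma^2\le S(\ha)/\gamma$. The other claims of (ii) now follow from \eqref{eq:err} and Markov's inequality.

For (iii), on the event $\{N(\ha)\le J\}$ we have $\ha\ge\beta$ for large $n$. Hence $S(\ha)\lesssim J/n=o(J^{-2\beta})$, while $B(\ha)\gtrsim J^{-2\beta}$. Outside a further event of vanishing probability, \eqref{eq:err} then gives $\|\hat\theta-\theta_0\|_2\ge2cJ^{-\beta}$ for some $c>0$. In that case $\theta_0\notin\hat C(L)$ for large $n$, and the ball of radius $cJ^{-\beta}$ around $\theta_0$ has posterior mass at most $S(\ha)/(cJ^{-\beta})^2=o(1)$. Both claims follow, because $J^{-\beta}/\eps_\beta\to\infty$.
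\end{proof}

In the rest of this appendix $\ha=\aml$. Put
\[
K(\alpha)=k^{\frac1{1+2\alpha}},\quad u_i(\alpha)=ki^{-1-2\alpha},\quad v_i=\frac{u_i}{1+u_i},\quad Q(\alpha)=\sum(1-v_i(\alpha))h_i^2 .
\]
The last inequality in \eqref{eq:B}, with $k$ in place of $n$, shows that on $H^\beta(M)$,
\begin{equation}\label{eq:Q}
Q(\alpha)\le\big(1+\tfrac1{2\beta}\big)M^2kK(\alpha)^{-2\beta},\qquad\alpha\ge\beta.
\end{equation}
Let $\bar Z_i=m^{-1}\sum_jZ^j_i$ and $\eta_i=m^{-1}\sum_j((Z^j_i)^2-1)$. Then $\ha$ maximizes
\[
\ell(\alpha)=\frac2m\sum_j\ell_j(\alpha)=\sum_i\big(v_iV_i-\log(1+u_i)\big),\qquad V_i=1+h_i^2+2h_i\bar Z_i+\eta_i .
\]

\begin{lemma}\label{lem:oracle}
Let $k\to\infty$. Let $\alpha_0$, which may depend on $n$, lie in a compact subset of $(0,\infty)$, and suppose that $Q(\alpha_0)\le AK(\alpha_0)$. Then with probability tending to one, $K(\ha)+Q(\ha)\le CK(\alpha_0)$, where $C$ depends only on $A$ and the compact set.
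\end{lemma}

\begin{proof}
Let $K_0=K(\alpha_0)$, $G(\alpha)=\sum(\log(1+u_i)-v_i)$ and $d_i=v_i(\alpha)-v_i(\alpha_0)$. Then
\[
\ell(\alpha)-\ell(\alpha_0)=G(\alpha_0)-G(\alpha)+Q(\alpha_0)-Q(\alpha)+\sum d_i\eta_i+2\sum d_ih_i\bar Z_i .
\]
The terms of $G(\alpha)$ are nonnegative, and those with $i\le K(\alpha)$ are at least $\log2-1/2$. So $G(\alpha)\ge cK(\alpha)$. Also,
\[
G(\alpha_0)+\sum v_i(\alpha_0)\le\int_0^\infty\log\big(1+(K_0/x)^{1+2\alpha_0}\big)\,dx\lesssim K_0.
\]
By the H\'ajek--R\'enyi inequality, $W=\sup_JJ^{-3/4}|\sum_{i\le J}\eta_i|=O_P(1)$. Summing by parts twice and using $v_i\le1\wedge(K(\alpha)/i)$, we get for all $\alpha\ge0$
\[
\Big|\sum v_i(\alpha)\eta_i\Big|\le W\sum v_i(\alpha)\big(i^{3/4}-(i-1)^{3/4}\big)\le4WK(\alpha)^{3/4}.
\]

It remains to bound the cross term. For $\alpha\le\alpha_0$ we have $d_i=(1-v_i(\alpha_0))f_i$, with $f_i=v_i(\alpha)(1-i^{-2(\alpha_0-\alpha)})$. The sequence $f_i$ tends to zero. As a product of two monotone sequences in $[0,1]$, it has total variation at most $2$. Hence
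\[
\Big|2\sum d_ih_i\bar Z_i\Big|\le4W',\qquad W'=\sup_J\Big|\sum_{i\le J}(1-v_i(\alpha_0))h_i\bar Z_i\Big|,
\]
and $\EE W'^2\le4Q(\alpha_0)$ by Doob's inequality. For $\alpha>\alpha_0$ we have $|d_i|\le v_i(\alpha_0)\wedge(1-v_i(\alpha))$. Since $\bar Z_i^2\le1+\eta_i$,
\[
\Big|2\sum d_ih_i\bar Z_i\Big|\le\tfrac12Q(\alpha)+2\sum v_i(\alpha_0)(1+\eta_i).
\]
The inequality $\ell(\ha)\ge\ell(\alpha_0)$ therefore implies
\[
cK(\ha)+\tfrac12Q(\ha)\le CK_0+4WK(\ha)^{3/4}+12WK_0^{3/4}+4W'.
\]
We have $4WK(\ha)^{3/4}\le cK(\ha)/2+C'W^4$. As $K_0\to\infty$, the terms $W^4$, $WK_0^{3/4}$ and $W'$ are $o_P(K_0)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{pf:exact}

(i) By \eqref{eq:Q}, Lemma \ref{lem:oracle} applies with $\alpha_0=\beta$. So with probability tending to one,
\begin{equation}\label{eq:KQ}
K(\ha)+Q(\ha)\lesssim K(\beta),\qquad\text{and hence}\qquad\ha\ge\beta/2.
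\end{equation}
Since $k\le n$, we then have $B(\ha)\le Q(\ha)/k$ and $S(\ha)\le\sum v_i(\ha)/k\lesssim K(\ha)/k$. Both are $O(k^{-2\beta/(1+2\beta)})$, and Lemma \ref{lem:red}(ii) applies.

(ii) As in \cite{KSVZ16} we study the sign of the score. We show that, with probability tending to one, $\ell'(\alpha)>0$ for all $\alpha\ge\beta/2$ with $N(\alpha)\ge8$. In view of \eqref{eq:KQ} and $N(\log n)<8$, this gives $N(\ha)\le8$. Lemma \ref{lem:red}(iii) with $J=AK(\beta)$ then completes the proof.

Let $a_i=u_i(1+u_i)^{-2}\log i$ and $\xi_i=\bar Z_i^2+|\eta_i|$. Then
\[
\tfrac12\ell'(\alpha)=\sum a_i(1+u_i-V_i)\ge\sum v_i^2\log i-2\sum a_ih_i^2-\sum a_i\xi_i .
\]
For all $i$ we have $h_i^2\le\epsilon:=M^2A^{-1-2\beta}$. The $\xi_i$ are i.i.d.\ with mean $O(m^{-1/2})$. By the maximal inequality for reverse martingales, $\xi^*=\sup_JJ^{-1}\sum_{i\le J}\xi_i=O_P(m^{-1/2})$. Summation by parts gives $\sum g_i\xi_i\le\xi^*\sum g_i$ for every nonincreasing summable sequence $g$. Write $K=K(\alpha)$ and $p=1+2\alpha\ge1+\beta$.

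Suppose first that $K\ge2$. Then $\sum v_i^2\log i\ge\frac14\sum_{i\le K}\log i\ge cK\log K$. Moreover $a_i\le g_i:=C(\log K)(1\wedge(K/i)^{1+\beta/2})$, and $\sum g_i\lesssim K\log K$. Hence
\[
\tfrac12\ell'(\alpha)\ge\big(c-C'(\epsilon+\xi^*)\big)K\log K,
\]
which is positive when $A$ is large and $\xi^*$ is small.

Now suppose that $K<2$ and $N(\alpha)\ge8$. Then $u_2=k2^{-p}<1$, so $p\ge3$ for large $k$, and $\sum v_i^2\log i\ge u_2^2(\log2)/4$. For $i\ge2$ we have $a_i\le u_2(2/i)^p\log i\le8u_2i^{-2}$, so $\sum a_i\xi_i\lesssim u_2\xi^*$. Since $h_i=0$ for $i<4$,
\[
\sum a_ih_i^2\le\epsilon u_22^{-p}\sum_{i\ge4}(4/i)^3\log i\lesssim u_2^2/k.
\]
Finally, $N(\alpha)\ge8$ means $2^p\le n^{1/3}$, so $u_2\ge kn^{-1/3}\ge m^{-1/3}$. Therefore
\[
\tfrac12\ell'(\alpha)\ge u_2^2\big(\tfrac14\log2-C/k-Cm^{1/3}\xi^*\big).
\]
The bracket does not depend on $\alpha$ and is positive with probability tending to one.

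\subsection{Proof of Theorem \ref{thm:ss}}\label{pf:ss}

We use the identity
\begin{equation}\label{eq:power}
N(\ha)/N(\beta)=\big(K(\ha)/K(\beta)\big)^{\log n/\log k}.
\end{equation}
The bounds on $\ha$ below hold with probability tending to one.

(i) Self-similarity gives $Q(\ha)\ge\frac k2\sum_{i\ge K(\ha)}\theta_{0,i}^2\ge\frac{c_0}2kK(\ha)^{-2\beta}$. Combined with \eqref{eq:KQ}, this shows $K(\ha)\asymp K(\beta)$. By \eqref{eq:power}, $N(\ha)\asymp N(\beta)$. So $B(\ha)\lesssim\eps_\beta^2\asymp S(\ha)$, and Lemma \ref{lem:red}(ii) applies.

(ii) For $a\le1$, define $\alpha_0$ by $K(\alpha_0)=(ak)^{1/(1+2\beta)}$. Then $\alpha_0\in[\beta,2\beta]$ for large $k$, and $Q(\alpha_0)\le(1+1/(2\beta))K(\alpha_0)$ by \eqref{eq:Q}. The constant in Lemma \ref{lem:oracle} thus does not depend on $a$, and for small $a$ we get $K(\ha)\le K(\beta)/2$. Apply \eqref{eq:power} and Lemma \ref{lem:red}(iii) with $J=2^{-\log n/\log k}N(\beta)$.

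(iii) For $J\ge1$ consider the signal
\begin{equation}\label{eq:kink}
\theta_{0,i}^2=M^2i^{-1-2\beta}(1\wedge i/J)^\beta.
\end{equation}
It belongs to $H^\beta(M)$ and to $H^{\beta/2}(MJ^{-\beta/2})$. The sequence $i^{1+\beta}\theta_{0,i}^2$ is nonincreasing. Any signal with this property lies in $\Theta_{\rm pt}(1+2/\beta,1,2)$, since for every integer $r\ge1$,
\[
\sum_{i>2r}\theta_{0,i}^2\le\frac{2r}\beta\theta_{0,2r}^2\le\frac2\beta\sum_{i=r}^{2r}\theta_{0,i}^2.
\]
Take $T=(m\wedge k)^{1/(2+4\beta)}$ and $J=TK(\beta)$. Define $\alpha_0$ by $K(\alpha_0)=K(\beta)T^{-\beta/(1+\beta)}$, so that $K(\alpha_0)^{1+\beta}=kJ^{-\beta}$. As $T\le K(\beta)^{1/2}$, we have $\alpha_0\in[\beta,2\beta+1/2]$. By \eqref{eq:Q} at regularity $\beta/2$,
\[
Q(\alpha_0)\lesssim kJ^{-\beta}K(\alpha_0)^{-\beta}=K(\alpha_0).
\]
Lemma \ref{lem:oracle} gives $K(\ha)/K(\beta)\le CT^{-\beta/(1+\beta)}<1$, with $C\geq1$. By \eqref{eq:power}, $N(\ha)\le J':=CT^{-\beta/(1+\beta)}N(\beta)$. Also $J\le N(\beta)/T\le J'$. So Lemma \ref{lem:red}(iii) applies with $J'$, which gives the claim with $\kappa=\beta^2/((1+\beta)(2+4\beta))$.

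\section{Proofs for Section \ref{sec:lik}}\label{app:lik}

\subsection{Preliminaries}\label{sec:blocks}

The likelihood ratio of $|X|$, for $X\sim \mathcal N(\mu,1)$ against $X\sim \mathcal N(0,1)$, is $e^{-\mu^2/2}\cosh(\mu X)$. Its second moment under the latter law is $\cosh(\mu^2)\le e^{\mu^4/2}$. Let $\theta_0\in H^\beta(M)$ and $J\ge1$, and let $\theta'$ be obtained from $\theta_0$ by setting the coordinates $i\ge J$ to zero. We have $\sum_{i\ge J}\theta_{0,i}^4\le2M^4J^{-1-4\beta}$. By the Cauchy--Schwarz inequality, every event $\mathcal A$ determined by a likelihood-based rule therefore satisfies
\begin{equation}\label{eq:two}
\PP_{\theta_0}(\mathcal A)^2\le\PP_{\theta'}(\mathcal A)\exp\Big(M^4\frac{n^2}mJ^{-1-4\beta}\Big).
\end{equation}

The upper bounds, here and in Appendix \ref{app:bits}, use dyadic blocks. Fix $l_0\ge0$ with $2^{l_0}=O(\log^2n)$. Let $I_{l_0}=\{1,\dots,2^{l_0}\}$, and let $I_l=\{2^{l-1}+1,\dots,2^l\}$ for $l_0<l\le\lceil\log_2n\rceil$. Put
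\[
d_l=|I_l|,\qquad\tau_l=\sum_{i\in I_l}\theta_{0,i}^2,\qquad w_l(\alpha)=(1-s_{2^l}(\alpha))^2.
\]
On $H^\beta(M)$ we have $\tau_l\lesssim2^{-2l\beta}$ for $l>l_0$, and
\begin{equation}\label{eq:blocks}
B(\alpha)\le\sum_lw_l(\alpha)\tau_l+C\eps_\beta^2,\qquad\sum_lw_l(\beta)\tau_l\lesssim\eps_\beta^2.
\end{equation}
The first bound holds because the coordinates beyond $n$ contribute $O(n^{-2\beta})$. For the second, $w_l(\beta)\le4^{1+2\beta}(1-s_i(\beta))^2$ when $i\in I_l$ and $l>l_0$, while $w_{l_0}(\beta)\le(2^{l_0(1+2\beta)}/n)^2\lesssim1/n$. Given estimators $\hat\tau_l\ge0$, we write
\[
\hat B(\alpha)=\sum_lw_l(\alpha)\hat\tau_l.
\]
For $D\ge1$, let $\alpha_D$ be the solution of $nS(\alpha_D)=D$. It exists because $nS$ decreases from $\infty$ to $n/(n+1)$.

\subsection{Proof of Theorem \ref{thm:front}}\label{pf:front}

(i) This is a constrained risk argument in the spirit of \cite{BL96}. By \eqref{eq:S}, $D\ge\EE_0N(\ha)\ge1$. The term $D/n$ is a lower bound, up to a constant, because $0\in H^\beta(M)$. The term $\eps_\beta^2$ is the classical minimax bound, obtained by putting independent random values $\pm M/\sqrt n$ in the first $\lfloor N(\beta)\rfloor$ coordinates.

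For the third term, let $x=D\vee J_\beta(D)$, $A=16\vee M^4$ and $\theta_{0,i}^2=M^2i^{-1-2\beta}1\{i\ge Ax\}$. With $J=Ax$, the exponential factor in \eqref{eq:two} is at most $e+x/D\le4x/D$. By Markov's inequality, $\PP_0(N(\ha)>Ax)\le D/(Ax)$. Hence $\PP_{\theta_0}(N(\ha)>Ax)\le1/2$, and \eqref{eq:B} gives $\EE_{\theta_0}B(\ha)\gtrsim x^{-2\beta}$. Conclude by Lemma \ref{lem:red}(i).

(ii) We use the block statistics of \cite{Kal25} in a rule of the type introduced by \cite{Lep91}. Take $l_0=0$ and put $\Delta(x)=n^{-1}\sqrt{mx\log(e+x/D)}$. Write $J=J_\beta(D)$, so that $\Delta(J)=J^{-2\beta}$. Define
\[
\tilde\tau_l=\frac1n\sum_j\sum_{i\in I_l}\big((X^j_i)^2-1\big),\qquad\hat\tau_l=\big(\tilde\tau_l-20\Delta(2^l)\big)_+,
\]
\[
\ha=\max\big\{\alpha\in(0,\alpha_D]:\ \hat B(\alpha)\le S(\alpha)+\Delta(nS(\alpha))\big\}.
\]
The maximum exists, and the defining inequality is an equality if $\ha<\alpha_D$. Let $F_l=(|\tilde\tau_l-\tau_l|-\tau_l/2-20\Delta(2^l))_+$ and $F=\sum F_l$. Then
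\begin{equation}\label{eq:sand}
\hat\tau_l\le\tfrac32\tau_l+F_l,\qquad\tau_l\le2\hat\tau_l+2F_l+80\big(\tau_l\wedge\Delta(2^l)\big).
\end{equation}

We first bound $F$. By Lemma 8.1 of \cite{Bir01}, a chi-square variable with $d$ degrees of freedom and noncentrality $\mu$ deviates from its mean $d+\mu$ by more than $2\sqrt{(d+2\mu)y}+2y$ with probability at most $2e^{-y}$. Here $d=md_l\le\nu:=m2^l$ and $\mu=n\tau_l$, so this deviation is at most $n\tau_l/2+2\sqrt{\nu y}+6y$. Let $\lambda=\log(e+2^l/D)\le2\nu$ and take $y=2\lambda+z$. Since $2\sqrt{2\nu\lambda}+12\lambda\le20\sqrt{\nu\lambda}=20n\Delta(2^l)$,
\[
\PP\big(nF_l>\sqrt\nu(2\sqrt z+6z)\big)\le2e^{-2\lambda-z},\qquad z\ge0.
\]
Integrating and applying Minkowski's inequality gives
\begin{equation}\label{eq:F}
(\EE F^2)^{1/2}\lesssim\sum_l\frac{\sqrt{m2^l}}{n(e+2^l/D)}\lesssim\frac{\sqrt{mD}}n\le\Delta(D).
\end{equation}

Next consider the spread. Let $x=nS(\ha)\ge D$. If $\ha\ge\beta\wedge\alpha_D$, then $x\lesssim D+N(\beta)$. Otherwise, by \eqref{eq:blocks} and \eqref{eq:sand},
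\[
x/n+\Delta(x)=\hat B(\ha)\le\hat B(\beta)\le C\eps_\beta^2+F.
\]
So either $x\le CN(\beta)$, or $\Delta(x)\le F$ and hence $x\le n^2F^2/m$. By \eqref{eq:F}, $\EE S(\ha)\lesssim D/n+\eps_\beta^2$.

Finally consider the bias. By \eqref{eq:S} and \eqref{eq:B}, $B(\ha)\lesssim x^{-2\beta}+\eps_\beta^2$. This is $O(\mathcal R_\beta(D))$ when $x\ge J$. The case $x<J$ can occur only if $D<J$. Then \eqref{eq:blocks} and \eqref{eq:sand} give
\[
B(\ha)\lesssim\eps_\beta^2+S(\ha)+\Delta(J)+F+\sum_l\tau_l\wedge\Delta(2^l).
\]
Splitting the last sum at $2^l=J$ gives two geometric series, both $O(J^{-2\beta})$. Also $\EE F\lesssim\Delta(D)\le J^{-2\beta}$. Lemma \ref{lem:red}(i) completes the proof.

\subsection{Proof of Theorem \ref{thm:m}}\label{pf:m}

If $\log m=o(\log n)$, the first term in \eqref{eq:D1} dominates, uniformly for $\beta$ in compact sets. This proves sufficiency.

Conversely, suppose that $m\ge n^\delta$ along a subsequence, and let $\ha$ be likelihood-based and adaptive over the polished tail class. Choose $\beta\ge2$ with $1/(1+2\beta)<\delta$, and let $\beta'>\beta$. Let $\theta_0$ be the signal \eqref{eq:kink} with $M=1$ and $J=(N(\beta)N(\beta'))^{1/2}$. Let $\theta'$ be obtained by setting its coordinates $i\ge J'=J^{\beta/(2\beta'-\beta)}$ to zero. Then $\theta'\in H^{\beta'}(1)$. By the argument following \eqref{eq:kink}, both signals lie in $\Theta_{\rm pt}(2,1,2)$.

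Lemma \ref{lem:red}(ii) gives $\PP_{\theta'}(N(\ha)>J)\to0$. The quantity $n^2J'^{-1-4\beta}$ is a power of $n$ whose exponent tends to $1/(1+2\beta)$ as $\beta'\downarrow\beta$. So it is at most $m$ if $\beta'$ is close enough to $\beta$. By \eqref{eq:two} with $J'$ in place of $J$, we get $\PP_{\theta_0}(N(\ha)>J)\to0$. This contradicts Lemma \ref{lem:red}(iii).

\section{Proofs for Section \ref{sec:bits}}\label{app:bits}

\subsection{Information in the messages}\label{sec:info}

In this subsection signals are supported on a given finite set of coordinates, and $h$ and $X^j$ are restricted to that set. Messages may still depend on all local data. Let $f_h(x)=\exp(\langle h,x\rangle-\|h\|^2/2)$ and $\psi(s)=e^s-1-s$. Note that $\psi(s)\le s^2$ for $|s|\le1$.

For a statistic $T$, let $\lambda_{j,h}=\EE_0(f_h(X^j)\given T)$, and let $\Xi_j$ be the covariance matrix of $\EE_0(X^j\given T)$ under $\PP_0$. We write $\preceq$ for the positive semidefinite order on matrices and on kernels. Then $0\preceq\Xi_j\preceq I$. The remainders $f_h(X^j)-1-\langle h,X^j\rangle$ have covariance kernel $\psi(\langle h,h'\rangle)$. Applying $(a+a')^2\le2a^2+2a'^2$ and Jensen's inequality to finite linear combinations gives
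\begin{equation}\label{eq:kernel}
\kappa_j(h,h'):=\EE_0(\lambda_{j,h}-1)(\lambda_{j,h'}-1)\preceq2h^\top\Xi_jh'+2\psi(\langle h,h'\rangle).
\end{equation}

We also need a known trace bound, compare \cite{BHO20}. If $Z$ is a standard normal vector and $T$ takes at most $2^b$ values, then
\begin{equation}\label{eq:trace}
\EE\|\EE(Z\given T)\|^2\le2b.
\end{equation}
Indeed, for $a=\EE(Z\given T=\omega)$, Jensen's inequality gives $e^{\|a\|^2}\le e^{\|a\|^2/2}/\PP(T=\omega)$. So the left side of \eqref{eq:trace} is at most twice the entropy of $T$.

Now consider a one-round rule, with the seed fixed if there is one. Use $T=T_j$ for machine $j$ and put $\Xi=m^{-1}\sum\Xi_j$, so that $\tr\Xi\le2b$. If the messages are unchanged under $\bY^j\mapsto-\bY^j$, then $\Xi=0$, whatever their length. For a prior $\pi$ on $h$ with bounded support, the likelihood ratio of the messages is $\Lambda_\pi=\int\prod_j\lambda_{j,h}\,d\pi(h)$. Since $0\le1+\kappa_j\le e^{\kappa_j}$, we have $\EE_0\Lambda_\pi^2\le\iint\exp(\sum_j\kappa_j)\,d\pi\,d\pi$. By the Schur product theorem, $0\preceq\kappa\preceq\kappa'$ implies $e^{\kappa'}-e^\kappa=e^\kappa(e^{\kappa'-\kappa}-1)\succeq0$, where exponentials are taken pointwise. Hence
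\begin{equation}\label{eq:chi}
\EE_0\Lambda_\pi^2\le\iint\exp\big(2m\,h^\top\Xi h'+2m\,\psi(\langle h,h'\rangle)\big)\,d\pi(h)\,d\pi(h').
\end{equation}
By the same argument, $\Xi$ may be replaced by any matrix whose quadratic form dominates that of $\Xi$ on the span of the support of $\pi$.

The next lemma places the signal in directions about which the messages say little, as in \cite{SVZ23}. We need the signal to lie in a cube, and for that purpose we condition the Gaussian prior.

\begin{lemma}\label{lem:hide}
Consider a one-round rule without a shared seed, with $\tr\Xi\le2b$ on the coordinates $d,\dots,2d-1$. Let $t\ge1$ and $t^2d\le m/16$. For every event $\mathcal A$ determined by the rule there is a $\theta_0$, supported on these coordinates, such that $\max_i\theta_{0,i}^2\le t/n$, $\|\theta_0\|_2^2\ge td/(600n)$ and
\[
\PP_{\theta_0}(\mathcal A)^2\le5\exp(64t^2b^2/d)\,\PP_0(\mathcal A).
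\]
\end{lemma}

\begin{proof}
There is a subspace $V\subset\mathbb R^d$ of dimension at least $d/2$ on which $\Xi\preceq(4b/d)I$. Let $g$ be standard Gaussian on $V$, conditioned to lie in $[-1,1]^d$, and let $\pi$ be the law of $h=\sqrt{t/m}\,g$.

By \v Sid\'ak's inequality, the conditioning event has probability at least $(2/3)^d$. Before conditioning, Chernoff's bound gives $\PP(\|g\|^2\le d/600)\le(e^2/600)^{d/4}\le3^{-d}$. So after conditioning, $\|g\|^2\ge d/600$ with probability at least $1/2$. Completing the square and applying Anderson's inequality to the cube shows that $\EE e^{\langle y,g\rangle}\le e^{\|y\|^2/2}$ for all $y$.

For independent $h,h'\sim\pi$, the variable $s=\langle h,h'\rangle$ therefore satisfies $|s|\le1$ and $\EE e^{us}\le e^{u^2\sigma^2/2}$ for all real $u$, with $\sigma^2=t^2d/m^2$. Integrating over a Gaussian $u$ gives $\EE e^{4ms^2}\le(1-8m\sigma^2)^{-1/2}\le\sqrt2$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality,
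\[
\EE_0\Lambda_\pi^2\le\EE\exp(8mbs/d+2ms^2)\le2^{1/4}\exp(64t^2b^2/d).
\]
The $\pi$-average of $\PP_{\theta_0}(\mathcal A)$ is at most $(\PP_0(\mathcal A)\,\EE_0\Lambda_\pi^2)^{1/2}$. For some $g$ with $\|g\|^2\ge d/600$, the probability is at most twice this average. Take $\theta_0=\sqrt{t/n}\,g$.
\end{proof}

\subsection{From block estimates to tuning rules}\label{sec:rule}

We use the blocks of Section \ref{sec:blocks} with $D=2^{l_0}\asymp\log^2n$. Then $\sum_l1/d_l\lesssim(\log n)^{-2}$. Put $t_l=n\tau_l/d_l$. Given estimators $\hat t_l\ge0$, let $\hat\tau_l=d_l\hat t_l/n$ and
\begin{equation}\label{eq:rule}
\ha=\max\{\alpha\in(0,\alpha_D]:\hat B(\alpha)\le S(\alpha)\}.
\end{equation}
If $\ha<\beta\wedge\alpha_D$, then $S(\ha)=\hat B(\ha)\le\hat B(\beta)$. So in all cases
\begin{equation}\label{eq:spread}
\hat B(\ha)\le S(\ha)\lesssim\eps_\beta^2+\hat B(\beta).
\end{equation}

\begin{lemma}\label{lem:rule}
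Suppose that on every class $H^\beta(M)$, locally uniformly in $\beta$,
\begin{itemize}
\item[(a)] $\hat B(\beta)=O_P(\eps_\beta^2)$;
\item[(b)] the variables $t_l/(1+\hat t_l)$ with $2^l\le N(\beta)\log n$ are $O_P(1)$, uniformly in $l$.
\end{itemize}
Then the rule \eqref{eq:rule} is adaptive and has coverage on every class $H^\beta(M)\cap\Theta_{\rm pt}(L_0,J_0,\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:spread} and (a), $S(\ha)=O_P(\eps_\beta^2)$. Fix $\eta>0$. By (b) there is an $A$ such that, for large $n$, $\PP(t_l>A(1+\hat t_l))\le\eta$ for each of the levels concerned.

Take a deterministic $\alpha\le\alpha_D$ and $D\le x\lesssim N(\beta)$. Consider the sum of $w_l(\alpha)\tau_l$ over the blocks that meet $[1,x]$. By Markov's inequality, with probability at least $1-2\eta$, the blocks with $t_l\le A(1+\hat t_l)$ account for at least half of it. The sum is then at most $2A(\hat B(\alpha)+2x/n)$. Also, $\ha\ge\alpha$ implies $\hat B(\alpha)\le S(\alpha)$. Consequently,
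\begin{equation}\label{eq:impl}
\sum_{i\le x}(1-s_i(\alpha))^2\theta_{0,i}^2>2A\Big(S(\alpha)+\frac{2x}n\Big)\quad\Longrightarrow\quad\PP(\ha\ge\alpha)\le2\eta.
\end{equation}

Let $A'$ be a large constant. If $B(\alpha_D)>A'\eps_\beta^2$, choose $\alpha\in[\beta,\alpha_D]$ with $B(\alpha)=A'\eps_\beta^2$, and let $x=N(\beta)$. The sum in \eqref{eq:impl} is at least $(A'-C)\eps_\beta^2$, while $S(\alpha)+2x/n\lesssim\eps_\beta^2$. Hence $\PP(B(\ha)>A'\eps_\beta^2)\le2\eta$. This bound is trivial if $B(\alpha_D)\le A'\eps_\beta^2$. So the rule is adaptive by Lemma \ref{lem:red}(ii).

Now let $\theta_0$ have a polished tail. The ratio $B/S$ is nondecreasing and tends to $0$ as $\alpha\to0$. If it exceeds $A'$ at $\alpha_D$, choose $\alpha$ with $B(\alpha)=A'S(\alpha)$, and let $x=\rho\lceil N(\alpha)\vee D\rceil\lesssim nS(\alpha)$. We have $S(\alpha)\le S(\beta)$ if $\alpha\ge\beta$, and $S(\alpha)\le B(\beta)$ otherwise, so $x\lesssim N(\beta)$. By the polished tail condition, the sum in \eqref{eq:impl} is at least $B(\alpha)/(1+4L_0)$. For large $A'$ we conclude that $\PP(B(\ha)>A'S(\ha))\le2\eta$. Coverage follows from Lemma \ref{lem:red}(ii).
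\end{proof}

Without a shared seed we use two estimators of $t_l$. Both involve rounded numbers that can be encoded in $O(\log n)$ bits on the event that $|X^j_i|\le n$ for all $j$ and all $i\le2n$. This event has probability tending to one, so we may analyse the estimators as if these numbers were never truncated.

\emph{Squared norms.} Each machine sends $\sum_{i\in I_l}(X^j_i)^2$, rounded to a multiple of $1/m$. Let $\tilde t_l$ be the sum of these numbers divided by $d_l$, minus $m$. Before rounding it has mean $t_l$ and variance $(2m+4t_l)/d_l$, and rounding changes it by at most $1/d_l$. So
\begin{equation}\label{eq:mse1}
\EE(\tilde t_l-t_l)^2\lesssim(m+t_l)/d_l.
\end{equation}

\emph{Quantized coordinates.} Let $b_l\le d_l$ be a power of two with $r=\lfloor mb_l/d_l\rfloor\ge2$. Split $I_l$ into groups $G$ of $b_l$ coordinates and assign disjoint sets of $r$ machines to the groups. We use unbiased random rounding, as in \cite{AGLTV17}. A machine with data $x\in\mathbb R^G$ computes $q=1+\lfloor\|x\|/\sqrt{b_l}\rfloor$. It rounds the coordinates of $x/q$, independently and without bias, to adjacent integers, and sends $q$ and the resulting vector $z$. Since $\|z\|_1\le2b_l$, a unary code for $z$ takes at most $4b_l$ bits.

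The vector $qz$ has mean $h_G$ and covariance matrix $\Sigma_G\preceq C(1+\|h_G\|^2/b_l)I$. Let $U_G$ be the average inner product of these vectors over pairs of distinct machines assigned to $G$. It has mean $\|h_G\|^2$ and variance
\[
\frac{4h_G^\top\Sigma_Gh_G}r+\frac{2\tr\Sigma_G^2}{r(r-1)}\lesssim\frac{\|h_G\|^2}r+\frac{\|h_G\|^4}{rb_l}+\frac{b_l}{r^2}.
\]
The $U_G$ are independent, and $\sum_G\|h_G\|^2=d_lt_l/m$. So $\tilde t_l=(m/d_l)\sum_GU_G$ is unbiased, and
\begin{equation}\label{eq:mse2}
\EE(\tilde t_l-t_l)^2\lesssim(1+t_l)^2/b_l+d_l/b_l^2.
\end{equation}

Using one of the two estimators on each block costs at most $4\sum b_l+O(\log^2n)$ bits per machine.

\subsection{Proof of Theorem \ref{thm:one}}\label{pf:one}

(i) Let $A=1\vee16M^4$, $d=\lceil AJ_*\rceil$ and $t=M^2n(2d)^{-1-2\beta}$. Since $d=o(N(\beta))$, we have $t\to\infty$. By the definition of $J_*$, $t^2d/m\le M^4/A\le1/16$ and $t^2b^2/d\le M^4$. Apply Lemma \ref{lem:hide} with $\mathcal A=\{N(\ha)>d\}$. It gives a $\theta_0\in H^\beta(M)$ with $\sum_{i\ge d}\theta_{0,i}^2\gtrsim d^{-2\beta}$ and $\PP_{\theta_0}(\mathcal A)\to0$. Conclude by Lemma \ref{lem:red}(iii). For sign-invariant messages $\Xi=0$, so the argument applies with $b=0$.

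(ii) Let $b'$ be the largest power of two not exceeding $cb/\log n$, for a small constant $c$. If $d_l\le b'\sqrt m$, use quantized coordinates with $b_l=d_l\wedge b'$, in which case $r\ge\lfloor\sqrt m\rfloor\ge2$. Otherwise use squared norms. The budget is respected for large $n$. Let $\delta_l=\min(\sqrt{d_l}/b',\sqrt{m/d_l})$. By \eqref{eq:mse1} and \eqref{eq:mse2},
\[
\EE(\tilde t_l-t_l)^2\lesssim(1+t_l)^2/\log^2n+\delta_l^2.
\]
By Chebyshev's inequality and a union bound, with probability tending to one, $|\tilde t_l-t_l|\le(1+t_l)/2+\delta_l\log n$ for all $l$. On this event $\hat t_l=(\tilde t_l-1/2-\delta_l\log n)_+$ satisfies
\begin{equation}\label{eq:sand2}
\hat t_l\le\tfrac32t_l,\qquad t_l\le2\hat t_l+2+4\delta_l\log n.
\end{equation}
Use the rule \eqref{eq:rule} and work on this event. If $\theta_0=0$, then $\ha=\alpha_D$ and $N(\ha)\le4D<J_*$. For $\theta_0\in H^\beta(M)$, \eqref{eq:blocks} and \eqref{eq:spread} give $S(\ha)\lesssim\eps_\beta^2$ and
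\[
B(\ha)\lesssim\eps_\beta^2+\sum_l\tau_l\wedge\frac{d_l}n+(\log n)^2\sum_l\tau_l\wedge\frac{\min(d_l^{3/2}/b,\sqrt{md_l})}n.
\]
Split the first sum at $d_l=N(\beta)$ and the second at $d_l=J_*$. This gives $B(\ha)\lesssim\eps_\beta^2+J_*^{-2\beta}\log^2n$, and Lemma \ref{lem:red}(ii) applies.

\subsection{Proof of Theorem \ref{thm:bits}: lower bounds}\label{pf:bitslow}

Suppose that $\ha$ is adaptive. By Lemma \ref{lem:red}(ii),
\begin{equation}\label{eq:null}
\PP_0(N(\ha)>n^c)\to0\qquad\text{for every }c>0.
\end{equation}
Fix $c>0$, and let $t\to\infty$ with $t\le\log\log n$. For $n^c\le d\le n^{1-c}$, consider signals supported on $\{d,\dots,2d-1\}$ with $\max_i\theta_{0,i}^2\le t/n$ and $\|\theta_0\|_2^2\ge td/(600n)$. Define $\beta$ by $t=n(2d)^{-1-2\beta}$. Then $\beta$ stays in a compact subset of $(0,\infty)$, $\theta_0\in H^\beta(1)$, $\|\theta_0\|_2^2\gtrsim d^{-2\beta}$ and $d=o(N(\beta))$. By Lemma \ref{lem:red}(iii), uniformly over such $d$ and $\theta_0$,
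\begin{equation}\label{eq:alt}
\PP_{\theta_0}(N(\ha)>d)\to1.
\end{equation}
In each case we show that \eqref{eq:null} and \eqref{eq:alt} are incompatible with too small a budget.

(i) Suppose that $b^2=O(m')$ along a subsequence, where $m'=m\wedge n^{1-a}$. Let $d=\lfloor m'/(16t^2)\rfloor$ and $\mathcal A=\{N(\ha)>\sqrt{m'}\}$. By \eqref{eq:null}, $\PP_0(\mathcal A)\to0$. Lemma \ref{lem:hide} gives a signal as above with $\PP_{\theta_0}(\mathcal A)^2\le5e^{Ct^4}\PP_0(\mathcal A)$. This tends to zero if $t$ grows slowly enough. Since $d\ge\sqrt{m'}$, this contradicts \eqref{eq:alt}.

For (ii) and (iii), let $\nu\asymp\log n$ be the number of powers of two in $[m^{1/6},m^{1/3}]$. Define a prior $\pi$ by choosing $d$ uniformly among them and putting independent random values $h_i=\pm\sqrt{t/m}$ on $d\le i<2d$. On the union of these coordinates,
\[
\EE_\pi hh^\top=\frac t{m\nu}I,\qquad m\|h\|^4\le t^2m^{-1/3}\to0.
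\]
Write $\PP_\pi$ for the mixture distribution and let $\mathcal A=\{N(\ha)>m^{1/6}\}$. By \eqref{eq:null} and \eqref{eq:alt}, $\PP_0(\mathcal A)\to0$ and $\PP_\pi(\mathcal A)\to1$.

(ii) Suppose that $b=o(\nu\log\nu)$, and let $t$ grow so slowly that $tb=o(\nu\log\nu)$. Fix the seed. We have $\EE_\pi(mh^\top\Xi h)\le2tb/\nu$. Let $\pi'$ be $\pi$ conditioned on $mh^\top\Xi h\le4tb/\nu$, so that $\pi'\le2\pi$. For independent $h,h'\sim\pi'$, the variable $x=2mh^\top\Xi h'$ satisfies
\[
|x|\le8tb/\nu,\qquad\EE x^2\le16t^2\tr(\Xi^2)/\nu^2\le32t^2b/\nu^2.
\]
By \eqref{eq:chi} and the inequality $e^x\le1+|x|e^{|x|}$,
\[
\EE_0\Lambda_{\pi'}^2\le e^{2t^2m^{-1/3}}\Big(1+\frac{6t\sqrt b}\nu e^{8tb/\nu}\Big)\to1,
\]
since $e^{8tb/\nu}=\nu^{o(1)}$ and $t\sqrt b/\nu\le\nu^{-1/2+o(1)}$. So the laws of the messages under $\PP_{\pi'}$ and $\PP_0$ are within $o(1)$ in total variation, uniformly in the seed. Using $\pi\ge\pi'/2$ and averaging over the seed gives $\PP_\pi(\mathcal A^c)\ge\PP_0(\mathcal A^c)/2-o(1)$. This is a contradiction.

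(iii) Suppose that $b=o(\nu)$, and let $tb=o(\nu)$. Fix the seed and let $T$ be the final board, which takes at most $2^{mb}$ values. Use this $T$ in the definitions of $\lambda_{j,h}$ and $\Xi_j$. Applying \eqref{eq:trace} to $(X^1,\dots,X^m)$ gives $\sum_j\tr\Xi_j\le2mb$.

Given the data, the probability of a particular board is a product of $m$ factors, the $j$th of which depends only on $\bY^j$. Hence the likelihood ratio of $T$ is $\prod_j\lambda_{j,h}$. Since $\EE_0\lambda_{j,h}=1$, the Kullback--Leibler divergence of the null law of $T$ from its law under $h$ equals
\[
\mathrm{KL}(h)=\sum_j\EE_0(\lambda_{j,h}-1-\log\lambda_{j,h}).
\]
For $x>0$ we have $x-1-\log x\le(x-1)^2+(-\log(2x))_+$. The last term is convex. So for $\|h\|\le1$, Jensen's inequality gives
\[
\EE_0(-\log(2\lambda_{j,h}))_+\le\EE_0\big(-\langle h,X^j\rangle-\tfrac16\big)_+\lesssim\|h\|^4.
\]
Together with \eqref{eq:kernel} at $h'=h$, this shows $\mathrm{KL}(h)\le2\sum_jh^\top\Xi_jh+Cm\|h\|^4$. Thus $\EE_\pi\mathrm{KL}(h)\le4tb/\nu+o(1)\to0$, uniformly in the seed. By Pinsker's inequality $\PP_\pi(\mathcal A)-\PP_0(\mathcal A)\to0$, again a contradiction.

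\subsection{Proof of Theorem \ref{thm:bits}: upper bounds}\label{pf:bitsup}

In each case we verify the conditions of Lemma \ref{lem:rule}.

(i) Suppose first that $b/\sqrt m\to\infty$, and let $d^*=b\sqrt m$. If $d_l>d^*$, use squared norms. If $d_l\le d^*$, use quantized coordinates, with $b_l$ the largest power of two not exceeding $d_l\wedge cb(d_l/d^*)^{1/4}$. For large $n$ this is well defined and $mb_l/d_l\gtrsim\sqrt m$. For a small constant $c$ the budget is respected. By \eqref{eq:mse1}, \eqref{eq:mse2} and $b_l\le d_l$,
\[
\sum_l\PP\Big(|\tilde t_l-t_l|>\frac{1+t_l}2\Big)\lesssim\sum_{d_l\le d^*}\frac{d_l}{b_l^2}+\sum_{d_l>d^*}\frac m{d_l}\lesssim\frac1{\log^2n}+\frac{\sqrt m}b\to0.
\]
So with probability tending to one, $\hat t_l=(\tilde t_l-1/2)_+$ satisfies $\hat t_l\le\frac32t_l$ and $t_l\le2\hat t_l+2$ for all $l$. Together with \eqref{eq:blocks} this gives (a) and (b).

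In general, the condition in (i) provides a sequence $a_n\to0$ with $b^2/(m\wedge n^{1-a_n})\to\infty$. When $m\le n^{1-a_n}$, use the rule just described. Otherwise $b\ge n^{1/2-o(1)}$, and we use the rule of Theorem \ref{thm:one}(ii). In that case $\delta_l\log n\le1$ for large $n$ whenever $2^l\le N(\beta)\log n$, so \eqref{eq:sand2} gives (a) and (b).

(ii) Large values of $t_l$ can be estimated by a single machine. Assign a different machine $j$ to each block and let $y_l=d_l^{-1}\sum_{i\in I_l}(X^j_i)^2$. If $y_l<16$, the machine reports $\check t_l=0$. Otherwise it reports $(my_l)\wedge n^2$, rounded down to a power of two. This takes $O(\log\log n)$ bits. With probability tending to one, $|\sqrt{y_l}-\sqrt{t_l/m}|\le2$ for all $l$, and then for large $n$
\begin{equation}\label{eq:local}
\check t_l\le4t_l,\qquad\check t_l\ge t_l/5\quad\text{if }t_l\ge36m.
\end{equation}

For smaller values we use signs of random projections, as in \cite{ACT20} and \cite{SVZ23}. Let $\bar r=\lceil2\log_2\log n\rceil$. Independently for each block, the seed provides uniformly distributed orthonormal vectors $e_{l,1},\dots,e_{l,\bar r}\in\mathbb R^{I_l}$. Every machine sends the signs of the $\langle e_{l,r},X^j\rangle$, which takes $O(\log n\log\log n)$ bits. The central machine computes
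\[
W_{l,r}=\frac1m\Big(\sum_j\operatorname{sign}\langle e_{l,r},X^j\rangle\Big)^2.
\]
Call block $l$ \emph{accepted} if, for every $r\le\bar r$, at least $r/2$ of $W_{l,1},\dots,W_{l,r}$ exceed $32$. Let $l^*$ be the highest accepted block, with $l^*=-\infty$ if there is none, and put
\[
\hat t_l=W_{l,1}1\{l\le l^*\}+\check t_l.
\]

By \cite{DF87}, for $\bar r\le d-4$ the first $\bar r$ coordinates of a uniform point on the sphere of radius $\sqrt d$ in $\mathbb R^d$ are within total variation distance $2(\bar r+3)/(d-\bar r-3)$ of a standard normal vector. We have $\bar r\sum_l1/d_l\to0$. So, at the cost of $o(1)$ in all probabilities concerning the $W_{l,r}$, we may assume that $\langle e_{l,r},h\rangle=\sqrt{t_l/m}\,g_{l,r}$ with independent standard normal $g_{l,r}$. The noise in orthogonal directions is independent. Hence the $W_{l,r}$ are then independent, and identically distributed within a block.

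Given $g=g_{l,r}$, the $m$ signs are i.i.d.\ with mean $\mu=2\Phi(\sqrt{t_l/m}\,g)-1$, where $\Phi$ is the standard normal distribution function. We have
\[
\tfrac14(t_l\wedge m)(g^2\wedge1)\le m\mu^2\le t_lg^2.
\]
For $y\ge1$, Chebyshev's inequality gives $\PP(W_{l,r}\le y\given g)\le1\wedge4y/(m\mu^2)$. Integrating over $g$, we obtain
\begin{equation}\label{eq:probe}
\EE W_{l,r}\le1+t_l,\qquad\PP(W_{l,r}\le y)\lesssim\sqrt{y/(t_l\wedge m)},\quad y\ge1.
\end{equation}

If $t_l\le1$, then $\PP(W_{l,r}>32)\le1/16$. So block $l$ is accepted with probability at most $2^{\bar r}16^{-\bar r/2}\le(\log n)^{-2}$. On $H^\beta(M)$ we have $t_l\le1$ whenever $2^l>CN(\beta)$. Therefore, with probability tending to one, $2^{l^*}\le CN(\beta)$ and
\[
\hat B(\beta)\le\sum_{2^l\le CN(\beta)}w_l(\beta)\frac{d_lW_{l,1}}n+4\sum_lw_l(\beta)\tau_l.
\]
By \eqref{eq:probe} and \eqref{eq:blocks}, the right side has mean $O(\eps_\beta^2)$. This proves (a).

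For (b), let $A$ be large. By \eqref{eq:local} it suffices to consider $A<t_l<36m$. Then $q=\PP(W_{l,r}\le32)\lesssim A^{-1/2}$. The probability that block $l$ is not accepted is at most $\sum_{r\ge1}2^rq^{r/2}\lesssim A^{-1/4}$. Also $\PP(W_{l,1}\le t_l/A)\lesssim A^{-1/2}$. Hence $\PP(t_l>A(1+\hat t_l))\le CA^{-1/4}+o(1)$, which proves (b).

(iii) With interaction the same estimators can be computed from fewer bits. Visit the blocks in decreasing order. In each block, compute $W_{l,1},W_{l,2},\ldots$ only until the acceptance condition is violated or $r=\bar r$. After the first acceptance, compute only $W_{l,1}$ in each remaining block. Each $W_{l,r}$ costs one bit per machine. We show that, for a universal constant $C$, at most $C\log n$ of them are needed with probability tending to one, uniformly in $\theta_0$. If more are needed, the rule stops and returns an arbitrary value.

Fix a block. Let $p_r$ be the probability that an i.i.d.\ sequence distributed as $W_{l,1}$ satisfies the acceptance condition through step $r$. The $p_r$ are nonincreasing and $p_{r+s}\ge p_rp_s$. So $p_{\bar r}\ge p_r^{2\bar r/r}$ for $r\le\bar r$.

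If $p_{\bar r}\le(\log n)^{-1/2}$, it follows that $p_r\le(\log n)^{-r/(4\bar r)}\le e^{-cr}$ for $r\le\bar r$. The cost of examining such a block has bounded mean and is at most $\bar r$. These costs are independent, so by Chebyshev's inequality their total is at most $C'\log n$ with probability tending to one.

Each of the other blocks is accepted with probability at least $(\log n)^{-1/2}$, independently of the rest. With probability tending to one, at most $\lceil(\log n)^{3/4}\rceil$ of them are examined up to the first acceptance. They cost $O(\bar r(\log n)^{3/4})=o(\log n)$ bits. The blocks after the first acceptance and the reports $\check t_l$ cost $O(\log n)$ bits per machine, so the total is $O(\log n)$.

\end{document}
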